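\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry,enumitem,hyperref}
\title{Green points in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{claim}{\par\smallskip\noindent\textbf{Claim.}\space}{\par}
\newenvironment{pfcl}{\par\noindent\emph{Proof.}\space}{\hfill$\blacksquare$\par\smallskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Nm}{Nm}
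\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\UR}{U}

\newcommand{\C}{\mathcal{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\Tr}{T^{\mathrm{rich}}}
\newcommand{\ag}[1]{{\langle#1\rangle}}
\newcommand{\se}{\subseteq}

\begin{document}

\begin{abstract}
  We construct Poizat's field with green points in every positive characteristic. It is an $\omega$-stable expansion of an algebraically closed field, of Morley rank $\omega\cdot2$, by a divisible torsion-free multiplicative subgroup of Morley rank $\omega$. Its theory is decidable and converges to Poizat's theory as the characteristic grows. The weak CIT and the Mordell--Lang theorem, on which the earlier constructions rely, fail in this setting. We replace both by a valuation applied to the product of a point with a conjugate.
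\end{abstract}

\maketitle

\section{Introduction}

The Hrushovski construction \cite{Hr93} builds a structure from a predimension function, by amalgamating small structures along embeddings that do not lower it. To control the theory of the limit, one has to express the predimension inequality in first-order logic. When the predimension involves the multiplicative group of a field, this is the hard step.

Poizat \cite{Po01} carries it out in characteristic $0$. He obtains an algebraically closed field of Morley rank $\omega\cdot2$ with a multiplicative subgroup of rank $\omega$, whose elements are called green points. In positive characteristic he obtains the analogue for an additive subgroup, but not for a multiplicative one. The green field is collapsed to a bad field by Baudisch, Hils, Martin-Pizarro, and Wagner \cite{Ba09}, given torsion by Caycedo and Hils \cite{CH15}, and realized on the complex numbers, under a Schanuel condition, by Caycedo and Zilber \cite{CZ14}. Zhang \cite{Zh25} moves the construction to real closed fields; see also \cite{Zh26}. All these constructions of green points are in characteristic $0$. To our knowledge, the existence of Poizat's green field in positive characteristic has remained open.

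The reason is that the axioms come from the weak CIT \cite{Zi02,Po01,Ki09}, a consequence of Ax's theorem \cite{Ax71}. Parameters and torsion are handled by Laurent's Mordell--Lang theorem \cite{La84}. Both statements are false in characteristic $p>0$. Let $q$ run through the powers of $p$. The surface $x_1+x_2=x_3+x_4=1$ meets the torus $x_3=x_1^q,\ x_4=x_2^q$ in a curve, although the expected dimension is $0$, and no finite set of proper subgroups has cosets containing each of these curves. Likewise, the line $x_1+x_2=1$ contains all the points $(t^q,(1-t)^q)$, which lie in a group of finite rank. We show that the green field exists nevertheless.

\begin{maintheorem}\label{thm:main}
  Let $p$ be a prime. There is an algebraically closed field $K$ of characteristic $p$ with a divisible torsion-free subgroup $G\se K^\times$ such that $(K,G)$ is $\omega$-stable and
  \[\RM(K)=\UR(K)=\omega\cdot2,\qquad\RM(G)=\UR(G)=\omega.\]
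  More generally, for any finite set $S$ of primes different from $p$, the same holds with a divisible group $G$ whose torsion is $\bigoplus_{\ell\in S}\mu_{\ell^\infty}$.
\end{maintheorem}

Here $\RM$ is Morley rank and $\UR$ is Lascar rank. In contrast with the small subgroups studied in \cite{DG06}, every non-zero element of $K$ is a sum of two elements of $G$. The ranks cannot be made finite in the torsion-free case: by Wagner \cite{Wa01}, in a field of finite Morley rank and positive characteristic, every infinite definable multiplicative subgroup has torsion. We make no claim about bad fields of positive characteristic, for which see \cite{Wa03}.

Our method has a parallel in \cite{Zh25}. There a variety $V$ is studied together with its complex conjugate, through the points $(\bz,\bz^c)$, and the natural model is existentially closed because rotundity forces a certain map on $V$ to have finite generic fibers. In characteristic $p$ there is no complex conjugation, but an independent copy $\sigma$ of the field plays a similar role. The counterpart of $|z|^2=zz^c$ is
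\[\Nm(z):=z\cdot\sigma(z),\]
and a valuation $v$ takes the place of the logarithm. We prove that an irreducible variety $V$ in a torus is rotund exactly when $V\cdot V$ is Zariski dense (Proposition \ref{prop:prod}). It follows that a torsion-free green group satisfies the predimension inequality exactly when $v\circ\Nm$ is injective on it for some $\sigma$ and $v$. This condition survives ultraproducts, so compactness produces the axioms without any description of the atypical intersections.

Formulas for the dimension of a product of subvarieties are known over the complex numbers, by Debarre \cite{De95} for abelian varieties and by Draisma, Rau, and Yuen \cite{DRY20} for amoebas. Proposition \ref{prop:prod} is a statement of this type. Our proof uses valuations in the manner of Bieri and Groves \cite{BG84}, and works in every characteristic. The surrounding scheme of rotund varieties and rich structures is Poizat's, and we follow its presentation in \cite{Zh25}.

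More precisely, we work with the following data:
\begin{itemize}
  \item the algebraic closure $\bF$ of a prime field, of any characteristic,
  \item a divisible group $\nu\se\bF^\times$ of roots of unity,
  \item algebraically closed fields $K\supseteq\bF$ with a divisible subgroup $G\se K^\times$ such that $G\cap\bF=\nu$, and
  \item the class $\C_\nu$ of those $(K,G)$ in which every multiplicatively independent $\bg\in G^n$ satisfies $2\trd(\bg/\bF)\geq n$.
\end{itemize}
We call $\nu$ \emph{admissible} if it satisfies a weak Manin--Mumford condition (Definition \ref{de:adm}), which holds for the groups in Theorem \ref{thm:main}. Let $\Tr_\nu$ be the theory of $\C_\nu$ together with the axioms EC, which say that green points are Zariski dense in every rotund variety of half the ambient dimension.

\begin{maintheorem}\label{thm:th}
  The class $\C_\nu$ is elementary if and only if $\nu$ is admissible. In that case $\Tr_\nu$ is consistent, complete, and near model complete, and its $\aleph_1$-saturated models are rich.
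\end{maintheorem}

Write $\Tr_p$ for this theory when $\nu=\{1\}$ and the characteristic is $p$. Then $\Tr_0$ is Poizat's theory.

\begin{maintheorem}\label{thm:dec}
  Each $\Tr_p$ is decidable. A sentence follows from $\Tr_0$ if and only if it follows from $\Tr_p$ for all sufficiently large primes $p$.
\end{maintheorem}

Section \ref{ch:pr} collects the algebra we need, and Section \ref{ch:cons} sets up the class $\C_\nu$. Section \ref{ch:rt} characterizes rotundity by products. Section \ref{ch:ax} constructs the valuation and axiomatizes the class. Section \ref{ch:rs} shows that saturated models are rich. Section \ref{ch:tm} computes the ranks and completes the proofs of the three theorems.

\subsection*{Notations}

Bold letters denote finite tuples. For a field $A$, we write $A\ag{\bb}$ for the algebraic closure of the field $A(\bb)$. For $\ba,\bb\in\Gm^n$, we write $\ba\cdot\bb$ for the coordinatewise product, and $\ba^m=\prod_j a_j^{m_j}$ for $m\in\bZ^n$. For $M\in\bZ^{k\times n}$, the tuple $M(\ba)$ consists of the monomials given by the rows of $M$. The rank of a homomorphism of abelian groups is the rational rank of its image. A star marks an ultraproduct or ultrapower, and we drop it from function symbols.

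\section{Preliminaries}\label{ch:pr}

\subsection{Valuations}

Valuations are written additively, may have any rank, and may be trivial. The value group of $(F,v)$ is $vF$. Elements with pairwise distinct values are linearly independent over any subfield on which $v$ is trivial.

\begin{fact}[{\cite[Chapters 2 and 3]{EP05}}]\label{fact:val}
  Let $(F,v)$ be a valued field and $F'$ an extension field.
  \begin{enumerate}
    \item The valuation $v$ extends to $F'$. If $F'$ is algebraic over $F$, the value group of any extension lies in the divisible hull of $vF$.
    \item If $w$ extends $v$ and $w(x_1),\dots,w(x_n)$ are $\bQ$-linearly independent modulo $vF$, then $x_1,\dots,x_n$ are algebraically independent over $F$.
    \item Let $(t_j)_j$ be algebraically independent over $F$, and let $(\gamma_j)_j$ lie in an ordered abelian group containing $vF$. Then $v$ extends to $F((t_j)_j)$ with $v(t_j)=\gamma_j$, and with value group generated by $vF$ and the $\gamma_j$.
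  \end{enumerate}
\end{fact}

\subsection{Facts in algebra}

\begin{fact}\label{fact:alg}
  Let $A$ be an algebraically closed field and $F$ an extension of $A$.
  \begin{enumerate}
    \item Two extensions of $A$ that are algebraically independent over $A$ are linearly disjoint over $A$.
    \item If $F$ is finitely generated over $A$, then $F^\times/A^\times$ is a free abelian group.
    \item Let $N$ be invertible in $A$ and $\ba\in(F^\times)^n$. Suppose that $\ba^m$ is an $N$-th power in $F$ only for $m\in N\bZ^n$. Then all $n$-tuples of $N$-th roots of $\ba$ are conjugate over $F$.
  \end{enumerate}
\end{fact}

For (1) and (3), see \cite[Chapters VIII and VI]{La02}. For (2), embed the group into the divisor group of a normal projective model of $F$.

\begin{fact}[\cite{DS84,Se74}]\label{fact:def}
  In algebraically closed fields, irreducibility is a definable condition on the parameters of a family of closed sets, and so is dimension in a family of constructible sets. The defining formulas do not depend on the characteristic and can be computed from the family.
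\end{fact}

\section{Construction}\label{ch:cons}

In this section, we fix the predimension function and the class of structures.

\subsection{Setup}

A \emph{colored field} is a pair $(K,G)$, where $K$ is an algebraically closed field and $G$ is a divisible subgroup of $K^\times$. Elements of $G$ are \emph{green}. The language is that of rings with a predicate for $G$.

By a \emph{substructure} we always mean an algebraically closed subfield $A$ with the group $G^A:=G\cap A$. Then $G^K/G^A$ is divisible and torsion-free, so it is a $\bQ$-vector space. A green tuple $\bg$ is \emph{independent}, or a \emph{basis}, over $A$ if it is so in this vector space. Thus $\bg$ is independent over $A$ exactly when $\bg^m\notin A$ for all $m\neq0$. For $A\se B$ of finite transcendence degree, put
\[\delta(B/A):=2\trd(B/A)-\dim_\bQ(G^B/G^A)\in\bZ\cup\{-\infty\}.\]

\begin{definition}
  A substructure $A$ is \emph{strong} in $K$, written $A\leq K$, if $2\trd(\bg/A)\geq n$ for every $\bg\in(G^K)^n$ independent over $A$. An embedding is strong if its image is.
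\end{definition}

\begin{lemma}\label{le:basic}
  Let $A,B,C,D$ be substructures of $K$. Whenever $\delta$ appears, the extension is assumed to have finite transcendence degree.
  \begin{enumerate}
    \item If $A\se B\se C$, then $\delta(C/A)=\delta(C/B)+\delta(B/A)$.
    \item $\delta(D\ag{C}/D)\leq\delta(C/C\cap D)$.
    \item $A\leq K$ if and only if $\delta(B/A)\geq0$ for all $B\supseteq A$.
    \item If $A\leq B\leq K$, then $A\leq K$.
    \item Suppose $A\leq K$ and $\bb\se K$. Among the substructures $B\supseteq A\ag{\bb}$, any one with least $\delta(B/A)$ is strong in $K$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Parts (1) and (3) follow from the definitions. For (2), the transcendence degree can only drop, and $G^C/G^{C\cap D}$ embeds into $G^{D\ag{C}}/G^D$. For (4), take $C\supseteq A$. Then
  \[\delta(C/A)=\delta(C/C\cap B)+\delta(C\cap B/A)\geq\delta(B\ag{C}/B)+\delta(C\cap B/A)\geq0.\]
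  Part (5) follows from (1) and (3).
\end{proof}

A \emph{root system} of a green tuple $\bg$ is a sequence of green tuples $(\bg^{[N]})_{N\geq1}$ with $\bg^{[1]}=\bg$ and $(\bg^{[NN']})^{N'}=\bg^{[N]}$. It exists by divisibility. If $\bg$ is a basis of $G^B$ over $A$, then $G^A$ and the $\bg^{[N]}$ generate $G^B$. This gives the following.

\begin{lemma}\label{le:iso}
  Let $B$ and $B'$ extend $A$, with bases $\bg$ and $\bg'$ over $A$. A field isomorphism $B\to B'$ over $A$ that maps a root system of $\bg$ to a root system of $\bg'$ is an isomorphism of colored fields.\qed
\end{lemma}

\subsection{Torsion}

Fix $\bF$ and $\nu$ as in the introduction, and regard $\bF$ as the colored field $(\bF,\nu)$. Since $\nu$ is invariant under all automorphisms of $\bF$, we have
\[\C_\nu=\{\,K\mid\bF\leq K\,\}.\]

\begin{definition}\label{de:adm}
  The group $\nu$ is \emph{admissible} if for every closed $V\se\Gm^n$ over $\bF$ with $2\dim V<n$, the set $V\cap\nu^n$ is covered by finitely many sets of the form $\bx^m=c$, where $m\neq0$ and $c\in\nu$.
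\end{definition}

By \L o\'s's theorem, $\nu$ is admissible if and only if $\bF\leq\bF^*$ for every ultrapower. Indeed, a green point of $V$ in $\bF^*$ satisfies one of the finitely many equations. If no finite cover exists, a suitable ultrapower has a green point on $V$ satisfying none of the equations.

The trivial group is admissible, and in characteristic $0$ every $\nu$ is admissible by \cite{La84}. In characteristic $p$, the group $\nu=\bF^\times$ is not, as the curve $\{(x,x-1,x-c)\}$ with $c\neq0,1$ shows. The next lemma is due to Boxall \cite{Bo95}. We include the short argument.

\begin{lemma}\label{le:adm}
  Suppose the characteristic is $p>0$, and let $S$ be a finite set of primes different from $p$. Then $\nu=\bigoplus_{\ell\in S}\mu_{\ell^\infty}$ is admissible.
\end{lemma}
\begin{proof}
  Passing to the components of the Zariski closure of $V\cap\nu^n$, we may assume that $V\neq\Gm^n$ is irreducible and $V\cap\nu^n$ is dense in it. Write the stabilizer of $V$ as the kernel of a matrix $M$ of full rank $k\geq1$. Then $W:=M(V)$ is closed and irreducible, has trivial stabilizer, and has a dense set of points in $\nu^k$. It suffices to show that $W$ is a point.

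  Let $R$ be the product of the primes in $S$. Choose a power $q$ of $p$ such that $W$ is defined over $\bF_q$ and $q\equiv1\pmod{R^2}$. Suppose that $\bx\in W\cap\nu^k$ has degree $j>1$ over $\bF_q$. Then $j$ is the order of $q$ modulo the order of $\bx$, so it has a prime factor $\ell\in S$. Put $r=q^{j/\ell}$ and $\tau=\bx^{r-1}\neq1$. The order of $\tau$ involves only primes in $S$ and divides
  \[1+r+\dots+r^{\ell-1}\equiv\ell\pmod{R^2}.\]
  Hence $\tau^\ell=1$. Moreover $\tau\cdot\bx=\bx^r\in W$. So $W\cap\nu^k$ is covered by the finite set $W(\bF_q)$ and finitely many proper closed subsets $W\cap\tau^{-1}W$. By density, $W$ is a point.
\end{proof}

\section{Rotundity}\label{ch:rt}

In this section, we characterize rotundity by a single condition on products. Let $A$ be an algebraically closed field. All tuples lie in a large algebraically closed extension of $A$.

\begin{definition}
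  A tuple $\ba\in\Gm^n$ is \emph{rotund} over $A$ if $2\trd(M(\ba)/A)\geq k$ for every $M\in\bZ^{k\times n}$ of rank $k$. An irreducible variety over $A$ is rotund if its generic point is.
\end{definition}

If $A\leq K$, every green tuple of $K$ independent over $A$ is rotund over $A$. The converse takes the following form.

\begin{lemma}\label{le:ext}
  Let $A$ be a colored field and let $\ba$ be rotund over $A$. Then $B=A\ag{\ba}$ can be colored so that $A\leq B$ and $\ba$ is a basis of $G^B$ over $A$.
\end{lemma}
\begin{proof}
  Since $B^\times$ is divisible, the map $m\mapsto\ba^m$ extends to a homomorphism $\phi:\bQ^n\to B^\times$. By rotundity, $\phi(m)\notin A$ for $m\neq0$. Put $G^B=G^A\cdot\phi(\bQ^n)$, so that $G^B\cap A=G^A$. A green $k$-tuple independent over $A$ has a power of the form $\bc\cdot M(\ba)$, with $\bc\se A$ and $\rk M=k$. Hence $A\leq B$.
\end{proof}

\subsection{Products of conjugates}

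For the next two lemmas, let $\ba,\bb\in\Gm^n$ be such that $A(\ba)$ and $A(\bb)$ are algebraically independent over $A$. Put $\bh:=\ba\cdot\bb$.

\begin{lemma}\label{le:pair}
  Let $w$ be a valuation on $A(\ba,\bb)$ that is trivial on $A$. Then the homomorphism
  \[\psi:m\longmapsto\bigl(w(\ba^m),w(\bb^m)\bigr)\]
  on $\bZ^n$ has rank at most $\trd(\bh/A)$.
\end{lemma}
\begin{proof}
  Choose a subgroup $\Delta\se\bZ^n$ of rank $\rk\psi$ on which $\psi$ is injective. It suffices to show that the monomials $\bh^m$, for $m\in\Delta$, are linearly independent over $A$. Suppose not. By Fact \ref{fact:alg}(1), there is a relation
  \[\sum_{m\in I}c_m\,\ba^m\otimes\bb^m=0\quad\text{in }A(\ba)\otimes_A A(\bb),\]
  where $I\se\Delta$ is finite and non-empty and $c_m\in A^\times$. Let $\gamma$ be the least value of $w(\ba^m)$ on $I$, and let $I_0$ be the set where it is attained. The elements of $A(\ba)$ of value at least $\gamma$ form an $A$-vector space. Reducing modulo the subspace of elements of value greater than $\gamma$, we get
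  \[\sum_{m\in I_0}c_m\,\overline{\ba^m}\otimes\bb^m=0,\qquad\overline{\ba^m}\neq0.\]
  Since $\psi$ is injective on $I_0$, the elements $\bb^m$ with $m\in I_0$ have distinct values. So they are linearly independent over $A$, a contradiction.
\end{proof}

\begin{lemma}\label{le:kneser}
  Let $\Lambda:=\{\,m\in\bZ^n\mid\ba^m\in A\ag{\bh}\,\}$, and let $M$ be a matrix whose rows form a basis of $\Lambda$. Then
  \[\trd(\bh/A)=\trd(M(\bh)/A)+n-\rk\Lambda.\]
\end{lemma}
\begin{proof}
  Put $d=\trd(\bh/A)$ and $e=\trd(M(\bh)/A)$. Choose a transcendence basis of $A(\bh)$ over $A$ consisting of $e$ coordinates of $M(\bh)$ and $d-e$ coordinates of $\bh$. By Fact \ref{fact:val}, there is a valuation $v$ on $A(\bh)$, trivial on $A$, that gives $\bQ$-linearly independent values to this basis. By Fact \ref{fact:val}(2), the homomorphism $\phi:m\mapsto v(\bh^m)$ has rank $d$ on $\bZ^n$ and rank $e$ on $\Lambda$.
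  \begin{claim}
    $\ker\phi\se\Lambda$.
  \end{claim}
  \begin{pfcl}
    Suppose that $m_0\in\ker\phi$ and $\ba^{m_0}$ is transcendental over $A(\bh)$. Extend $v$ to a valuation $w$ on $A(\ba,\bb)$ with $w(\ba^{m_0})\neq0$, and let $\psi$ be as in Lemma \ref{le:pair}. The sum of the two components of $\psi$ is $\phi$, so $\ker\psi\se\ker\phi$. No non-zero multiple of $m_0$ lies in $\ker\psi$. Hence $\rk\psi\geq d+1$, contradicting Lemma \ref{le:pair}.
  \end{pfcl}
  The kernel of $\phi$ has rank $n-d$. By the claim, $\rk\Lambda=e+(n-d)$.
\end{proof}

\begin{proposition}\label{prop:prod}
  Let $\ba,\bb\in\Gm^n$ be algebraically independent generic points of the same irreducible variety $V$ over $A$. Then $\ba$ is rotund over $A$ if and only if $\trd(\ba\cdot\bb/A)=n$. In other words, $V$ is rotund if and only if $V\cdot V$ is Zariski dense in $\Gm^n$.
\end{proposition}
\begin{proof}
  Put $\bh=\ba\cdot\bb$.

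  $(\Leftarrow)$ If $M$ has rank $k$, then
  \[k=\trd(M(\bh)/A)\leq\trd(M(\ba),M(\bb)/A)=2\trd(M(\ba)/A).\]

  $(\Rightarrow)$ We use induction on $n$. Let $\Lambda$ and $M$ be as in Lemma \ref{le:kneser}. If $\rk\Lambda=n$, then $\ba$ and $\bb$ are algebraic over $A(\bh)$, and so $\trd(\bh/A)=2\trd(\ba/A)\geq n$.

  If $\rk\Lambda<n$, then $M(\ba)$ is a shorter rotund tuple and $M(\bb)$ is an independent conjugate of it. By induction, $\trd(M(\bh)/A)=\rk\Lambda$. Now Lemma \ref{le:kneser} gives $\trd(\bh/A)=n$.
\end{proof}

Together with Fact \ref{fact:def}, this gives the following.

\begin{corollary}\label{cor:defrtd}
  Rotundity does not depend on the field of definition. It is definable in families, effectively and uniformly in the characteristic.\qed
\end{corollary}

\subsection{Generic linear spaces}

As in \cite{Zh25}, generic elements will be approximated by points on linear spaces in general position.

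\begin{lemma}\label{le:lin}
  For every $k\geq1$ there is $\bb\in\Gm^{2k}$ with $\trd(\bb/A)=k$ such that
  \[\trd(M(\bb)/A)\geq\min(\rk M,k)\]
  for every integer matrix $M$ with $2k$ columns. In particular, $\bb$ is rotund over $A$.
\end{lemma}
\begin{proof}
  Let $P$ be a monic polynomial of degree $k$ whose other coefficients are algebraically independent over $A$. Choose distinct $c_1,\dots,c_{2k}\in A$ and put $b_j=P(c_j)$.

  Given $M$, choose a set $I$ of $k$ columns that has rank $\min(\rk M,k)$. By interpolation, $(b_i)_{i\in I}$ is a transcendence basis of $A(\bb)$. For $j\notin I$, the element $b_j$ is the sum of the non-zero constant $\prod_{i\in I}(c_j-c_i)$ and an $A$-linear combination of the $b_i$ with $i\in I$. Take a valuation, trivial on $A$, that gives positive and $\bQ$-linearly independent values to these $b_i$. Then $b_j$ has value $0$ for $j\notin I$. So the values of $M(\bb)$ span a group of rank $\min(\rk M,k)$, and Fact \ref{fact:val}(2) applies.
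\end{proof}

\section{Axiomatization}\label{ch:ax}

In this section, we show that strongness is a first-order property. This is where the weak CIT and the Mordell--Lang theorem are used in characteristic $0$.

\subsection{A valuation on the double}

Let $A\leq K$. A \emph{double} of $K$ over $A$ is an algebraically closed field $L\supseteq K$ with a field embedding $\sigma:K\to L$ over $A$, such that $K$ and $\sigma K$ are algebraically independent over $A$. For $x\in K$, put $\Nm(x)=x\cdot\sigma(x)$.

\begin{proposition}\label{prop:val}
  Let $A\leq K$, let $(L,\sigma)$ be a double of $K$ over $A$, and let $(g_j)_{j\in J}$ be a basis of $G^K$ over $A$.
  \begin{enumerate}
    \item The elements $\Nm(g_j)$ are algebraically independent over $A$.
    \item Let $y_1,\dots,y_k\in L$, where $k\geq0$, be algebraically independent over $A$ and the $\Nm(g_j)$. Then there is a valuation $v$ on $L$, trivial on $A$, such that
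    \[(G^K/G^A)\oplus\bQ^k\longrightarrow vL,\qquad(g,r)\longmapsto v(\Nm g)+\sum_s r_s\,v(y_s)\]
    is an isomorphism.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Every finite subtuple of the basis is rotund over $A$, so (1) follows from Proposition \ref{prop:prod}.

  For (2), extend the $\Nm(g_j)$ and the $y_s$ to a transcendence basis of $L$ over $A$. Give these elements $\bQ$-linearly independent values and give the remaining basis elements the value $0$. By Fact \ref{fact:val}, we obtain a valuation on $L$ whose value group has the $v(\Nm g_j)$ and the $v(y_s)$ as a $\bQ$-basis. The displayed map is well defined because $\Nm(G^A)\se A$. It is $\bQ$-linear and maps a basis to a basis.
\end{proof}

\subsection{Ultraproducts}

\begin{lemma}\label{le:up}
  Let $A_i\leq K_i$ for $i\in I$, and let $A^*\se K^*$ be the ultraproducts along some ultrafilter on $I$.
  \begin{enumerate}
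    \item $A^*\leq K^*$.
    \item Suppose that $K_i=A_i\ag{\bb_i}$ for tuples $\bb_i$ of a fixed length, and that $\delta(K_i/A_i)\geq k\geq0$ for all $i$. Let $\bb\se K^*$ be the tuple given by $(\bb_i)_i$. Then $\delta(A^*\ag{\bb}/A^*)\geq k$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose a double $(L_i,\sigma_i)$ of $K_i$ over $A_i$. For (1), put $k=0$ and let $\by_i$ be empty. For (2), Proposition \ref{prop:val}(1) shows that $(\bb_i,\sigma_i\bb_i)$ has transcendence degree $\delta(K_i/A_i)$ over the field generated by $A_i$ and the norms of a basis. Let $\by_i$ consist of $k$ of its coordinates that are algebraically independent over this field. In both cases, let $v_i$ be given by Proposition \ref{prop:val}(2).

  Pass to the ultraproduct $(L^*,\sigma,v,\by)$. The embedding $\sigma$ fixes $A^*$, and $v$ is trivial on $A^*$. In case (2), the tuple $\by$ consists of coordinates of $(\bb,\sigma\bb)$.

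  Let $\bg\in(G^{K^*})^n$ be independent over $A^*$, with representatives $\bg_i$. Suppose that
  \[v(\Nm\bg^m)+v(\by^r)=0\qquad\text{for some }m\in\bZ^n,\ r\in\bZ^k.\]
  This relation holds for almost all $i$. By the choice of $v_i$, we get $r=0$ and $\bg_i^m\in A_i$ for almost all $i$. So $\bg^m\in A^*$, and hence $m=0$. By Fact \ref{fact:val}(2),
  \[\trd(\Nm\bg,\by/A^*)=n+k.\]
  In case (1), the left side is at most $\trd(\bg,\sigma\bg/A^*)\leq2\trd(\bg/A^*)$. In case (2), if $\bg\se A^*\ag{\bb}$, it is at most $\trd(\bb,\sigma\bb/A^*)\leq2\trd(\bb/A^*)$.
\end{proof}

The next lemma takes over the role of the Mordell--Lang theorem. Its proof uses the surjectivity in Proposition \ref{prop:val}(2).

\begin{lemma}\label{le:ml}
  Let $\nu$ be admissible and $K\in\C_\nu$. Then $K\leq K^*$ for every ultrapower $K^*$.
\end{lemma}
\begin{proof}
  Take a double $(L,\sigma)$ of $K$ over $\bF$, and a valuation $v$ on $L$, trivial on $\bF$, such that $v\circ\Nm$ induces an isomorphism $G^K/\nu\to vL$. In the ultrapower, $v\circ\Nm$ has kernel $\nu^*$ on $G^{K^*}$.
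  \begin{claim}
    The subfield $L(\bF^*)$ of $L^*$ has value group $vL$.
  \end{claim}
  \begin{pfcl}
    An element of the ring $L[\bF^*]$ is represented by a sequence in a finite-dimensional $\bF$-subspace of $L$. On such a subspace, $v$ takes only finitely many values.
  \end{pfcl}

  Let $\bg\in(G^{K^*})^n$ be independent over $K$. The group $G^K\nu^*$ is divisible and contains the torsion of $G^{K^*}$. So $\{m\mid\bg^m\in G^K\nu^*\}$ is a direct summand of $\bZ^n$. After applying a matrix in $\mathrm{GL}_n(\bZ)$ and multiplying by elements of $G^K$, we may assume that $\bg=(\bz,\bh)$, where $\bz\in(\nu^*)^k$ and no $\bh^m$ with $m\neq0$ lies in $G^K\nu^*$.

  By \L o\'s's theorem, $K$ and $\bF^*$ are linearly disjoint over $\bF$. Since $\nu$ is admissible,
  \begin{equation}\label{eq:tors}
    k\leq2\trd(\bz/\bF)=2\trd(\bz/K).
  \end{equation}
  If $v(\Nm\bh^m)\in vL$, then this value equals $v(\Nm c)$ for some $c\in G^K$. Then $\bh^m\in c\,\nu^*$, and so $m=0$. By the claim and Fact \ref{fact:val}(2), the tuple $\Nm\bh$ is algebraically independent over $L(\bF^*)$. This field contains both $K(\bF^*)$ and its image under $\sigma$. Therefore
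  \begin{equation}\label{eq:free}
    n-k\leq\trd(\bh,\sigma\bh/L(\bF^*))\leq2\trd(\bh/K(\bF^*))\leq2\trd(\bh/K(\bz)).
  \end{equation}
  Adding \eqref{eq:tors} and \eqref{eq:free} gives $n\leq2\trd(\bg/K)$.
\end{proof}

\subsection{Axiomatizing \texorpdfstring{$\C_\nu$}{C}}

\begin{proposition}\label{prop:elem}
  The class $\C_\nu$ is elementary if and only if $\nu$ is admissible.
\end{proposition}
\begin{proof}
  If $\nu$ is not admissible, then $\bF\in\C_\nu$ has an ultrapower outside $\C_\nu$. Suppose that $\nu$ is admissible. For $K_i\in\C_\nu$, Lemma \ref{le:up}(1) gives $\bF\leq\bF^*\leq K^*$. So $\C_\nu$ is closed under ultraproducts. It is also closed under isomorphisms and elementary substructures, and hence it is elementary.
\end{proof}

From now on, $\nu$ is admissible. The axioms have the same shape as in characteristic $0$.

\begin{proposition}\label{prop:fin}
  Let $A\in\C_\nu$, and let $V\se\Gm^n$ be closed over $A$ with $2\dim V<n$. There is a finite set $\mu(V)\se(\bZ^n\setminus\{0\})\times G^A$ such that every strong extension of $A$ satisfies
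  \[\phi_V:\qquad\forall\,\bx\in V\cap G^n\ \bigvee_{(m,c)\in\mu(V)}\bx^m=c.\]
\end{proposition}
\begin{proof}
  Suppose not. For every finite set $s$ of pairs $(m,c)$, choose a strong extension $K_s$ of $A$ with a green point on $V$ that satisfies none of the equations in $s$. Take an ultrafilter such that each pair belongs to almost all $s$. The ultraproduct $K^*$ then has a green point on $V$ that is independent over $A$. But $A\leq A^*\leq K^*$ by Lemmas \ref{le:ml} and \ref{le:up}(1). This contradicts $2\dim V<n$.
\end{proof}

Let $\Phi_A$ be the set of all these sentences $\phi_V$, with parameters in $A$.

\begin{corollary}\label{cor:Phi}
  Let $A\in\C_\nu$. A colored field $K$ extending $A$ satisfies $\Phi_A$ if and only if $A\leq K$. In particular, elementary extensions of $A$ are strong.
\end{corollary}
\begin{proof}
  If $A$ is not strong in $K$, take an independent $\bg\in G^n$ with $2\trd(\bg/A)<n$. It violates $\phi_V$ for its locus $V$. The other direction is Proposition \ref{prop:fin}. For the last sentence, note that $A$ itself satisfies $\Phi_A$.
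\end{proof}

\section{Rich structures}\label{ch:rs}

In this section, we show that the saturated models of $\Tr_\nu$ are rich, and deduce completeness.

\subsection{Existential closedness}

Let EC be the following condition on $(K,G)$. For every $n\geq1$, every rotund irreducible closed $V\se\Gm^{2n}$ of dimension $n$ over $K$, and every closed $W\subsetneq V$, the set $V\setminus W$ contains a green point. By Corollary \ref{cor:defrtd}, this is a recursive set of sentences that does not depend on the characteristic. Let $\Tr_\nu$ be the union of EC and the theory of $\C_\nu$.

\begin{lemma}\label{le:cons}
  $\Tr_\nu$ is consistent.
\end{lemma}
\begin{proof}
  Given $K\in\C_\nu$ and $V$ as above, Lemma \ref{le:ext} provides a strong extension of $K$ in which a generic point of $V$ is green. This extension lies in $\C_\nu$, and $\C_\nu$ is closed under unions of chains. Start with $\bF$ and iterate until every pair $V,W$ has been treated.
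\end{proof}

\begin{definition}
  A structure $K\in\C_\nu$ is \emph{rich} if, for all $A\leq B$ in $\C_\nu$ of finite transcendence degree, every strong embedding $A\to K$ extends to a strong embedding $B\to K$.
\end{definition}

\subsection{Axiomatizing richness}

Throughout this subsection, $K$ is an $\aleph_1$-saturated model of $\Tr_\nu$. In the next three lemmas, $A\leq K$ has finite transcendence degree, and $C$ is a strong extension of $A$ of finite transcendence degree. Both are countable.

\begin{lemma}\label{le:r0}
  If $\delta(C/A)=0$, then $C$ embeds strongly into $K$ over $A$.
\end{lemma}
\begin{proof}
  Let $n=\trd(C/A)\geq1$, and let $\bg$ be a basis of $G^C$ over $A$. It has length $2n$ and is rotund, so $C=A\ag{\bg}$. Choose a root system, and let $V_N$ be the locus of $\bg^{[N]}$ over $A$. Each $V_N$ is rotund of dimension $n$.

  Consider the partial type saying that $(\bh^{[N]})_N$ is a root system of a green tuple $\bh$ and that each $\bh^{[N]}$ is generic in $V_N$ over $A$. The power maps $V_{NN'}\to V_N$ are dominant. So any finite part of the type is satisfied by the powers of a green point of $V_N\setminus W$, for a sufficiently divisible $N$ and a closed $W\subsetneq V_N$. By EC and saturation, the type is realized in $K$.

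  We obtain a field embedding $\iota:C\to K$ over $A$ that maps $\bg^{[N]}$ to $\bh^{[N]}$. Since $\delta(\iota C/A)\geq0$, the tuple $\bh$ is a basis of $G^{\iota C}$ over $A$, and $\delta(\iota C/A)=0$. By Lemmas \ref{le:iso} and \ref{le:basic}(5), $\iota$ is a strong embedding.
\end{proof}

If $g$ is transcendental over $A$, then so is every member of a root system of $g$. By Lemma \ref{le:iso}, there is therefore only one colored field $A\ag{g}$ with basis $g$, up to isomorphism over $A$ fixing $g$. We call it the \emph{green generic extension} of $A$. The \emph{white generic extension} is the field $A\ag{x}$, for transcendental $x$, with no new green points.

\begin{lemma}\label{le:r1}
  If $C$ is the green generic extension of $A$, then $C$ embeds strongly into $K$ over $A$.
\end{lemma}
\begin{proof}
  Regard the elements of $C\setminus A$ as variables. By Corollary \ref{cor:Phi}, we have to realize the quantifier-free diagram of $C$ together with $\Phi_C$. By saturation, it suffices to find an embedding of $C$ over $A$ that satisfies finitely many given sentences of $\Phi_C$. Let each of them have at most $n$ variables, and put $k=n+2$.

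  Take $\bb\in\Gm^{2k}$ as in Lemma \ref{le:lin}, and color $D=A\ag{\bb}$ by Lemma \ref{le:ext}. Then $\delta(D/A)=0$. By Lemma \ref{le:r0}, we may assume $D\leq K$. Put $C'=A\ag{b_1}$.
  \begin{claim}
    If $C'\se E\se K$ and $\trd(E/A)<k$, then $\delta(E/A)\geq1$.
  \end{claim}
  \begin{pfcl}
    Put $E_0=E\cap D$. Since $D\leq K$, we have $\delta(E/E_0)\geq\delta(D\ag{E}/D)\geq0$. Let $j=\dim_\bQ(G^{E_0}/G^A)$. Then $E_0$ contains $M(\bb)$ for some $M$ of rank $j$, and so
    \[\min(j,k)\leq\trd(E_0/A)<k.\]
    Hence $j\leq\trd(E_0/A)$, and $\delta(E_0/A)\geq\trd(E_0/A)\geq1$.
  \end{pfcl}
  Taking $E=C'$ gives $\delta(C'/A)=1$, so $C'$ is isomorphic to $C$ over $A$. The claim also shows that $C'\leq C'\ag{\bh}$ for every tuple $\bh\se K$ of length at most $n$. So no such tuple violates the given sentences, and they hold in $K$.
\end{proof}

\begin{lemma}\label{le:r2}
  If $C$ is the white generic extension of $A$, then $C$ embeds strongly into $K$ over $A$.
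\end{lemma}
\begin{proof}
  Applying Lemma \ref{le:r1} twice, we find $D=A\ag{g_1,g_2}\leq K$, where $g_1,g_2$ are algebraically independent over $A$ and form a basis of $G^D$ over $A$. Put $x=g_1+g_2$ and $C'=A\ag{x}$. The element $g_1$ is transcendental over $C'$, so $g_1^{m_1}(x-g_1)^{m_2}\notin C'$ for $(m_1,m_2)\neq0$. Hence $G^{C'}=G^A$, and $C'$ is isomorphic to $C$ over $A$. As $\trd(D/C')=1$ and $\delta(D/C')=0$, we have $C'\leq D\leq K$.
\end{proof}

\begin{proposition}\label{prop:rich}
  Every $\aleph_1$-saturated model $K$ of $\Tr_\nu$ is rich.
\end{proposition}
\begin{proof}
  Let $A\leq K$ and $A\leq B$, with $A\neq B$ and both of finite transcendence degree. By induction on $\trd(B/A)$, it suffices to find $A\subsetneq C\leq B$ that embeds strongly into $K$ over $A$. There are three cases.
  \begin{enumerate}[leftmargin=*]
    \item Some $C$ with $A\subsetneq C\se B$ has $\delta(C/A)=0$. Then $C\leq B$, and Lemma \ref{le:r0} applies.
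    \item There is no such $C$, but there is $g\in G^B\setminus A$. Then $C=A\ag{g}$ has $\delta(C/A)=1$. This is the least possible value, so $C\leq B$, and Lemma \ref{le:r1} applies.
    \item $G^B=G^A$. For any $x\in B\setminus A$, we have $A\ag{x}\leq B$, and Lemma \ref{le:r2} applies.\qedhere
  \end{enumerate}
\end{proof}

\subsection{Back and forth}

\begin{proposition}\label{prop:bf}
  Every isomorphism between strong substructures of two models of $\Tr_\nu$ is elementary. In particular, $\Tr_\nu$ is complete.
\end{proposition}
\begin{proof}
  By Corollary \ref{cor:Phi}, we may pass to $\aleph_1$-saturated elementary extensions, which are rich. By Lemma \ref{le:basic}(5), every finite subset of a structure in $\C_\nu$ lies in a strong substructure of finite transcendence degree. By richness, the isomorphisms between such substructures form a back-and-forth system, so they are elementary. An isomorphism between arbitrary strong substructures is a directed union of maps in this system. For completeness, consider the identity of $\bF$.
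\end{proof}

\section{Tameness}\label{ch:tm}

In this section, we establish the remaining properties of $\Tr_\nu$.

\subsection{Near model completeness}

\begin{proposition}\label{prop:nmc}
  Modulo $\Tr_\nu$, every formula is equivalent to a Boolean combination of existential formulas.
\end{proposition}
\begin{proof}
  Let $\ba\se K$ and $\ba'\se K'$ satisfy the same existential formulas, where $K$ and $K'$ are $\aleph_1$-saturated models. By compactness, it suffices to show that they have the same type.

  Choose $B\se K$ containing $\ba$, of finite transcendence degree, with least $\delta(B/\bF)$. Choose $B'\se K'$ for $\ba'$ in the same way. By saturation, there are embeddings $B\to K'$ and $B'\to K$ exchanging $\ba$ and $\ba'$. Hence $\delta(B/\bF)=\delta(B'/\bF)$. By Lemma \ref{le:basic}(5), both $B$ and its image are strong. Now apply Proposition \ref{prop:bf}.
\end{proof}

Propositions \ref{prop:elem}, \ref{prop:rich}, \ref{prop:bf}, and \ref{prop:nmc}, together with Lemma \ref{le:cons}, prove Theorem \ref{thm:th}.

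\subsection{Morley rank}

Let $K$ be a monster model of $\Tr_\nu$, and let $A\prec K$ be a small $\aleph_1$-saturated model. By Corollary \ref{cor:Phi}, $A\leq K$. For a tuple $\bb\se K$, put
\[\delta(\bb):=\delta(A\ag{\bb}/A),\qquad d(\bb):=\min\{\,\delta(\bb,\bc)\mid\bc\se K\,\}.\]
Call $\bb$ \emph{strong} if $A\ag{\bb}\leq K$. This is equivalent to $\delta(\bb)=d(\bb)$. Every tuple $\bb$ extends to a strong tuple of predimension $d(\bb)$.

\begin{lemma}\label{le:semi}
  For every tuple $\bb$, there is a formula $\phi\in\tp(\bb/A)$ such that $\delta(\bb')\leq\delta(\bb)$ whenever $K\vDash\phi(\bb')$.
\end{lemma}
\begin{proof}
  Suppose not. For each $\phi\in\tp(\bb/A)$, choose a solution $\bb_\phi$ with $\delta(\bb_\phi)\geq\delta(\bb)+1$. For a suitable ultrafilter, the resulting tuple $\bb^*\se K^*$ realizes $\tp(\bb/A)$. By Lemma \ref{le:up}(2),
  \[\delta(A^*\ag{\bb^*}/A^*)\geq\delta(\bb)+1.\]
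  On the other hand, $B:=A\ag{\bb^*}$ is isomorphic to $A\ag{\bb}$ over $A$. In particular $A\leq B$, and Lemma \ref{le:basic} gives
  \[\delta(A^*\ag{\bb^*}/A^*)\leq\delta(B/B\cap A^*)=\delta(B/A)-\delta(B\cap A^*/A)\leq\delta(\bb).\]
  This is a contradiction.
\end{proof}

\begin{lemma}\label{le:kummer}
  Let $F\se K$ be a finitely generated field extension of $A$ containing a green $n$-tuple $\bg_0$ independent over $A$. Then $F$ contains a green $n$-tuple $\bg$, with the same span in $G^K/G^A$, such that for every $N\geq1$ all tuples of $N$-th roots of $\bg$ are conjugate over $F$.
\end{lemma}
\begin{proof}
  Let $P$ be the group of all $y\in F^\times$ such that $y^k\in A^\times\bg_0^m$ for some $k\geq1$ and $m\in\bZ^n$. Such a $y$ differs by a factor in $A^\times$ from a green $k$-th root of $\bg_0^m$. By Fact \ref{fact:alg}(2), the group $P/A^\times$ is free of rank $n$. Let $\bg$ be a green tuple representing a basis of it.

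  If $\bg^m=y^N$ with $y\in F$, then $y\in P$, and so $m\in N\bZ^n$. Fact \ref{fact:alg}(3) gives the conclusion when $N$ is invertible in $A$. The general case follows because $p$-th roots are unique in characteristic $p$.
\end{proof}

\begin{proposition}\label{prop:upper}
  If $\bb$ is strong, then $\RM(\bb/A)\leq\alpha(\bb):=\omega\cdot\delta(\bb)+\trd(\bb/A)$.
\end{proposition}
\begin{proof}
  We use induction on $\alpha(\bb)$. Adding elements of $A\ag{\bb}$ to $\bb$ does not change $\alpha(\bb)$ and does not lower the Morley rank. So we may assume that $\bb$ contains a basis $\bg$ of $G^{A\ag{\bb}}$ over $A$ that satisfies the conclusion of Lemma \ref{le:kummer} for $F=A(\bb)$.

  Let $V$ be the locus of $\bb$ over $A$. Take $\phi$ as in Lemma \ref{le:semi}, and add to it that $\bx\in V$ and that the coordinates corresponding to $\bg$ are green. Let $\bb'$ satisfy $\phi$, so that $d(\bb')\leq\delta(\bb')\leq\delta(\bb)$. There are three cases.
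  \begin{enumerate}[leftmargin=*]
    \item $d(\bb')<\delta(\bb)$. Then $\bb'$ extends to a strong tuple of predimension less than $\delta(\bb)$. By induction, $\RM(\bb'/A)<\omega\cdot\delta(\bb)$.
    \item $d(\bb')=\delta(\bb)$ and $\bb'$ is not generic in $V$. Then $\bb'$ is strong and $\alpha(\bb')<\alpha(\bb)$. By induction, $\RM(\bb'/A)<\alpha(\bb)$.
    \item $d(\bb')=\delta(\bb)$ and $\bb'$ is generic in $V$. Then $\bb'$ is strong, and $\bb\mapsto\bb'$ gives a field isomorphism $A(\bb)\to A(\bb')$ over $A$. The image $\bg'$ of $\bg$ is green and independent over $A$. It is a basis because $\delta(\bb')=\delta(\bb)$. By the choice of $\bg$, the isomorphism extends to one that maps a root system of $\bg$ to a root system of $\bg'$, and then to $A\ag{\bb}\to A\ag{\bb'}$. By Lemma \ref{le:iso} and Proposition \ref{prop:bf}, $\tp(\bb'/A)=\tp(\bb/A)$.
  \end{enumerate}
  Thus every other type over $A$ containing $\phi$ has rank less than $\alpha(\bb)$. Over an $\omega$-saturated model, Morley rank is Cantor--Bendixson rank. Hence $\RM(\bb/A)\leq\alpha(\bb)$.
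\end{proof}

\begin{corollary}\label{cor:upper}
  For every tuple $\bb$, we have $\RM(\bb/A)<\omega\cdot(d(\bb)+1)$. The theory $\Tr_\nu$ is $\omega$-stable, $\RM(K)\leq\omega\cdot2$, and $\RM(G)\leq\omega$.
\end{corollary}
\begin{proof}
  The first assertion follows by extending $\bb$ to a strong tuple. So every type has ordinal Morley rank, and the language is countable.

  An element $x$ has $d(x)\leq2$. If equality holds, then $A\ag{x}$ is strong in $K$ and is the white generic extension. By Proposition \ref{prop:bf}, this determines $\tp(x/A)$. All other $1$-types have rank less than $\omega\cdot2$, so $\RM(K)\leq\omega\cdot2$. In the same way, a green element has $d(x)\leq1$, and equality holds for only one type. So $\RM(G)\leq\omega$.
\end{proof}

For the lower bounds we use standard properties of Lascar rank \cite{Po87}: it is at most Morley rank, it satisfies Lascar's inequalities, and on a definable group it attains its maximum at the generic types. Note that for $x\neq0$ the line $y+z=x$ is rotund. By EC, every non-zero element is a sum of two green elements in infinitely many ways.

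\begin{proposition}\label{prop:lower}
  $\UR(G)\geq\omega$ and $\UR(K)\geq\omega\cdot2$.
\end{proposition}
\begin{proof}
  The set $X=\{\,x\in G\mid1-x\in G\,\}$ is infinite. If $B$ is a substructure and $x\in X\setminus B$, then $(x,1-x)$ is independent over $B$, and so $\delta(B\ag{x}/B)\leq0$. Hence $\delta(\bF\ag{\bx}/\bF)\leq0$ for every tuple $\bx\se X$.

  By Lemma \ref{le:r2}, there is $c\in K$ with $\bF\ag{c}\leq K$ and $\delta(\bF\ag{c}/\bF)=2$. It lies in none of the fields $\bF\ag{\bx}$, so it is transcendental over the field generated by $X$. Therefore the map
  \[X^k\longrightarrow K,\qquad\bx\longmapsto\sum_{j=1}^k x_jc^j\]
  is injective for every $k$, and $\UR(K)$ is infinite. Since $K^\times\se G+G$, the rank $\UR(G)$ is infinite too. By Corollary \ref{cor:upper}, $\UR(G)=\omega$.

  Let $g,h$ be independent generic elements of $G$ over $A$, and put $x=g+h$. Then $\UR(g,h/A)=\omega\cdot2$ and $x\neq0$. Choose a small $\aleph_1$-saturated model $A'\supseteq A\cup\{x\}$ that is forking independent from $(g,h)$ over $A\cup\{x\}$. Either $g,h\in A'$, or $(g,h)$ is a generic point of the line $y+z=x$ over $A'$. In both cases $\delta(A'\ag{g,h}/A')=0$. By Corollary \ref{cor:upper} applied over $A'$, the rank $\UR(g,h/A,x)=\UR(g,h/A')$ is finite. Lascar's inequality
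  \[\omega\cdot2=\UR(g,h/A)\leq\UR(g,h/A,x)\oplus\UR(x/A)\]
  now gives $\UR(x/A)\geq\omega\cdot2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Lemma \ref{le:adm}, the group $\nu=\bigoplus_{\ell\in S}\mu_{\ell^\infty}$ is admissible. It is trivial when $S$ is empty. In any model of $\Tr_\nu$, the torsion of $G$ is $\nu$. The ranks are given by Corollary \ref{cor:upper} and Proposition \ref{prop:lower}.
\end{proof}

\subsection{Decidability and transfer}

Let $\C$ be the union, over all characteristics, of the classes $\C_\nu$ with $\nu=\{1\}$. Let $T^+$ be the theory of the structures $(L,v,K,G,\sigma)$ such that
\begin{itemize}
  \item $(L,v)$ is an algebraically closed valued field, and $v$ is trivial on the prime field,
  \item $(K,G)$ is a colored field with $K$ a subfield of $L$,
  \item $\sigma:K\to L$ is a field embedding, and
  \item $v(g\cdot\sigma(g))\neq0$ for every $g\in G\setminus\{1\}$.
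\end{itemize}
These conditions form a recursive set of first-order axioms.

\begin{lemma}\label{le:plus}
  A colored field belongs to $\C$ if and only if it is the part $(K,G)$ of a model of $T^+$.
\end{lemma}
\begin{proof}
  $(\Rightarrow)$ Apply Proposition \ref{prop:val} with $A=\bF$ and $k=0$.

  $(\Leftarrow)$ The homomorphism $v\circ\Nm$ is injective on $G$ and vanishes on algebraic elements. Hence $G\cap\bF=\{1\}$. If $\bg\in G^n$ is multiplicatively independent, then the values of $\Nm\bg$ are $\bQ$-linearly independent. By Fact \ref{fact:val}(2), $n\leq\trd(\bg,\sigma\bg/\bF)\leq2\trd(\bg/\bF)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
  By Lemma \ref{le:plus}, the class $\C$ is closed under ultraproducts, and its theory is recursively enumerable. It is also closed under elementary substructures, so it is elementary. Let $\Tr$ be the union of its theory with EC. Then $\Tr_p$ is axiomatized by $\Tr$ and the axioms for characteristic $p$. It is complete by Proposition \ref{prop:bf}, and hence decidable.

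  By compactness, a consequence of $\Tr_0$ follows from $\Tr$ together with finitely many axioms of the form $1+\dots+1\neq0$. So it follows from $\Tr_p$ for all large $p$. Since $\Tr_0$ is complete, the converse follows by applying this to the negation.
\end{proof}

\end{document}
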